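# On the Universality of Testable First-Order Properties in the Bounded-Degree Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler, Köhler and Peng showed that a first-order property of bounded-degree graphs need not be testable, even if it only forbids finitely many local neighbourhoods. We show that, once auxiliary relations are allowed, testability places no restriction on which graphs such rules can describe. For every recursively enumerable class $\mathcal Q$ of connected bounded-degree graphs we construct a local $\forall^*\exists^*$-sentence whose models consist of members of $\mathcal Q$ joined by auxiliary edges, and in which every member of $\mathcal Q$ occurs. The sentence is *stable*: a structure with few local violations is close to a model. On an infinite set of sizes, its models have a one-sided proximity-oblivious tester with constant query complexity. Recursive enumerability is also necessary, so this characterises the classes that stable local sentences can describe.

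The proof first constructs a stable class of finite vector spaces carrying arbitrary prescribed permutation matrices. It then transfers the rigidity of these spaces to arbitrary graphs.

## 1 Introduction

In the bounded-degree model of Goldreich and Ron [12], a tester explores a few neighbourhoods of a large graph. It must tell graphs with a given property from graphs that are far from having it. Which properties can be tested with constantly many queries is a central open question about this model [11, 2].

The most obvious candidates are properties given by a local rule, since one can sample a vertex and check the rule around it. This gives a *proximity-oblivious tester* (POT) [13], provided that few violations can always be repaired by few modifications. Adler, Köhler and Peng [1] showed that this can fail. They wrote down a first-order (FO) sentence that forces an intricate global structure, namely a family of zig-zag expanders, and proved that it is not testable. Their rule is fragile, because the global structure depends on a single root, which a tester never sees.

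The familiar testable local rules, such as subgraph-freeness and degree-regularity, force little global structure. This suggests a trade-off between what a local rule can enforce and how robustly it can do so. We show that there is no such trade-off.

### 1.1 Our contributions

As in [1], we work with bounded-degree structures with binary relations, that is, edge-coloured directed graphs. A sentence $\forall x\,\psi(x)$ is *local* if, for some $r$, the truth of $\psi(a)$ depends only on the $r$-neighbourhood of $a$. An element at which $\psi$ fails is a *violation*.

A local sentence is *stable* if for every $\epsilon>0$ there is $\delta>0$ with the following property. Every structure $A$ with at most $\delta|A|$ violations can be turned into a model by inserting and deleting at most $\epsilon|A|$ elements and tuples.

One relation symbol $E$ is distinguished, and we call $(A,E)$ the *graph of* $A$. The other relations serve as a certificate.

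**Theorem 1.1.** *Let $\mathcal Q$ be a non-empty recursively enumerable class of connected graphs of maximum degree at most $\Delta$. There are a signature $\sigma\ni E$, a degree bound $d$, a stable local $\forall^*\exists^*$-sentence $\varphi$ and an infinite decidable set $\mathcal N\subseteq\mathbb N$ such that the following hold.*

1. *In every finite model of $\varphi$, each connected component of the graph belongs to $\mathcal Q$.*
2. *For every $G\in\mathcal Q$ there is a model with size in $\mathcal N$ whose graph is a disjoint union of copies of $G$.*
3. *The property of being a model of $\varphi$ with size in $\mathcal N$ has a one-sided POT with constant query complexity.*

For example, $\mathcal Q$ may consist of the zig-zag expanders, of all cubic Ramanujan graphs, or of all connected 4-regular graphs that are not 3-colourable. In each case, one fixed local check certifies that the graph of the input is close to a disjoint union of members of $\mathcal Q$.

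The finite models of any sentence can be enumerated, so Theorem 1.1 gives a characterisation.

**Corollary 1.2.** *A non-empty class of connected bounded-degree graphs is the class of components of the graphs of the finite models of some stable local sentence if and only if it is recursively enumerable.*

We also obtain the sets of local statistics that can be enforced. The *statistics* of a graph are the distributions of its $r$-neighbourhoods, for all $r$. For a local sentence $\varphi$, let $\mathrm{Lim}(\varphi)$ be the set of limits of the statistics of the graphs of structures whose proportion of violations tends to $0$.

**Corollary 1.3.** *The non-empty sets $\mathrm{Lim}(\varphi)$, for stable local $\varphi$, are exactly the closed convex hulls of the statistics of non-empty recursively enumerable classes of bounded-degree graphs.*

Three features of Theorem 1.1 deserve comment.

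* Disjoint unions cannot be excluded, because every infinite testable property contains an infinite hyperfinite subproperty [10].
* Our certificate needs very many copies of $G$. If $\mathcal Q$ is undecidable, no computable bound on their number is possible.
* Deleting a few points from a rigid expander may leave no nearby model of the same size [5]. This is why stability allows elements to be inserted, and why item 3 restricts the sizes.

We obtain no explicit bound on $\delta$ in terms of $\epsilon$.

### 1.2 Our techniques

**Stable vector spaces.** We first construct a stable rule whose models are disjoint unions of spaces $M^n$, where $n$ is fixed and $M$ is a finite module over a ring $R$. The edges are translations and elementary matrices. The ring simulates a Turing machine, and an element $\omega$ of rank one marks the origin of the computation. Like the root in [1], the origin cannot be dispensed with: no non-zero finite module is annihilated by $\omega$. Unlike the root, it is visible everywhere, since a rank-one map is non-zero on two thirds of all vectors.

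To prove stability, we use property (T) to split an approximate model into blocks on which the translations act exactly. The elementary matrices permute the blocks, and $\omega$ acts trivially on the set of blocks. If the action on this set were non-trivial, then passing to characters and applying a linearity test would produce a non-zero finite module annihilated by $\omega$. Hence most blocks are invariant, and they are exact models.

**From vector spaces to graphs.** Let $G$ be given by permutations in $\Sigma=\mathrm{Sym}(V)$. The machine makes $\Sigma$ act on $Z=M^n$, and the action is free on most points. Our model has universe $V\times Z$. Over the free points, the diagonal action of $\Sigma$ is isomorphic to the action on $Z$ alone. This is a combinatorial form of Fell's absorption principle, and we include the isomorphism in the certificate. Expansion of $\Sigma$ then transfers exactness from $Z$ to $V$.

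### 1.3 Other related work

Newman and Sohler [20] proved that every hyperfinite property is testable. Testing with auxiliary relations as a certificate was studied for dense graphs by Lovász and Vesztergombi [18].

Bowen, Chapman, Lubotzky and Vidick [7] refuted the Aldous–Lyons conjecture by showing that approximate satisfiability of local rules is undecidable. Their theorem concerns the existence of approximate models, whereas ours determines the structure of all of them. Non-sofic groups were constructed in [21].

The closest result is the recent theorem of Thom [23] that $\mathrm{SL}(d,\mathbb Z)$ for $d\ge6$ and $\mathrm{Sp}(2g,\mathbb Z)$ for $g\geq5$ are flexibly stable in permutations. In our language, it gives stable local sentences whose models are the actions of congruence quotients of these groups. Theorem 1.1 gives such sentences for every class for which they can exist.

Section 3 adapts known tools. The expander decomposition is due to Kun [16]. Finite groups of almost automorphisms are due to Kun and Thom [17], with further development in [3]. The idea of applying them to central elements of Kazhdan subgroups comes from Burton and Juschenko [8] and Thom [23]. We include proofs because we need these tools for actions that are not free.

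### 1.4 Structure of the paper

Section 2 contains the preliminaries, and Section 3 constructs the blocks. Section 4 treats rings without finite modules. Section 5 constructs the stable class of vector spaces. Section 6 proves Theorem 1.1, and Section 7 concludes.

## 2 Preliminaries

We write $\mathbb F=\mathbb F_3$ and $[n]=\{1,\dots,n\}$, and we denote standard basis vectors by $\varepsilon_i$.

### 2.1 Property testing

Two structures of degree at most $d$ on a universe $A$ are *$\epsilon$-close* if they differ in at most $\epsilon d|A|$ tuples. A tester knows $|A|$ and can query the tuples containing a given element. A *one-sided POT* always accepts structures with the property. It rejects structures at distance at least $\epsilon$ with probability at least $\eta(\epsilon)>0$. Its queries do not depend on $\epsilon$.

We represent a permutation by its graph, and a subset by loops.

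### 2.2 Asymptotic actions

Our stability proofs concern sequences $X=(X_k)$ of finite sets. We take all limits along a fixed non-principal ultrafilter and usually suppress $k$. We use the following terms.

* *Most* points means all but $o(|X|)$ points.
* We write $f\approx g$ if $f$ and $g$ agree at most points.
* Such a statement holds *uniformly* if the supremum of the error over its parameters is $o(|X|)$.
* A *negligible modification* adds or deletes $o(|X|)$ points and changes $o(|X|)$ tuples.

An *asymptotic action* of a finitely generated group assigns permutations of $X$ to the generators so that each relation holds at most points. It induces a measure-preserving action on the Loeb space of $X$, and it is *ergodic* if that action is ergodic. We write $\partial U$ for the set of generator edges with exactly one end in $U$.

We often use the following argument, which we call *localisation*. Suppose that $X$ is partitioned into parts, and that each of countably many kinds of error occurs at $o(|X|)$ points. By Markov's inequality and a diagonal argument, we may discard parts of total size $o(|X|)$ so that each kind of error has density $o(1)$ in all remaining parts, uniformly. A conclusion that holds for every sequence of remaining parts then holds uniformly, since we may select the worst part for each $k$.

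**Lemma 2.1.** *Let $\mathcal O_k$ be sets of functions on $X_k$, each function having a non-negative defect. Call a sequence of defect $o(1)$ a* solution. *Use normalised Hamming distance, and assume the following for some $C,\theta_0>0$.*

* *(S) Every sequence of limit defect $\theta\le\theta_0$ is within limit distance $C\theta$ of a solution.*
* *(D) Any two solutions have limit distance $0$ or at least $1/5$.*

*Then there are finite sets $\mathcal S_k\subseteq\mathcal O_k$ whose ultraproduct is the set of solutions modulo $\approx$.*

*Proof.* Fix $\eta>0$. By (S), for almost all $k$, every function of defect $\theta\le\theta_0$ is within $C\theta+\eta$ of a function of defect at most $\eta$. Hence the same holds for some sequence $\eta_k\to0$. Let $\mathcal S_k$ be a maximal $1/10$-separated set of functions of defect at most $\eta_k$, and apply (D). ∎

An operation on solutions that is given by a formula induces an operation on $\mathcal S_k$: apply the formula and take the nearest element. Any finite list of identities that holds for solutions then holds in $\mathcal S_k$ for almost all $k$.

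### 2.3 Property (T) and Steinberg groups

A group with a finite generating set $S$ is *Kazhdan with constant* $\kappa>0$ if, in every unitary representation, each vector $v$ is within $\kappa^{-1}\max_{s\in S}\|sv-v\|$ of an invariant vector. A finite group generated by all of its elements has constant $1$.

For a ring $R$, the Steinberg group $\mathrm{St}_n(R)$ is generated by symbols $e_{ij}(r)$, for $i\ne j$ and $r\in R$. Its relations are
$$e_{ij}(r)e_{ij}(s)=e_{ij}(r+s),\qquad [e_{ij}(r),e_{jk}(s)]=e_{ik}(rs)\quad(i\ne k),$$
and $[e_{ij}(r),e_{kl}(s)]=1$ for $j\neq k$ and $i\neq l$. As generators we use the $e_{ij}(r)$ with $r$ in a fixed finite generating set of $R$ containing $1$. We write $\mathrm{St}_I$ for the subgroup generated by the symbols with both indices in $I$.

If $R$ is an $\mathbb F$-algebra and $n\ge5$, then $\mathrm{St}_n(\mathbb F)=\mathrm{SL}_n(\mathbb F)$ maps to $\mathrm{St}_n(R)$. Its signed permutation matrices conjugate the $e_{ij}(r)$ as they conjugate elementary matrices [19].

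We use the following published results.

**Theorem 2.2.**

1. *(Ershov–Jaikin-Zapirain [9]) If $R$ is finitely generated and $n\ge3$, then $\mathrm{St}_n(R)$ is Kazhdan with constant $\Omega_R(n^{-1/2})$.*
2. *(Krstić–McCool [15]) If $R$ is finitely presented and $n\ge4$, then $\mathrm{St}_n(R)$ is finitely presented.*
3. *(Shalom [22]) For every finitely generated Kazhdan group, some finite set of its relations already defines a Kazhdan group.*
4. *(Kassabov [14]) The groups $\mathrm{Sym}(m)$ have generating sets of bounded size with Kazhdan constants bounded away from $0$.*
5. *(Becker–Chapman [4]) Let $A$ be amenable, and let $f:A\to\mathrm{Sym}(X)$ satisfy $f(ab)\approx f(a)f(b)$ uniformly. Then $f$ is uniformly close to an action of $A$ on a superset of $X$ of size $(1+o(1))|X|$. Here $A$ may depend on $k$.*
6. *(Blum–Luby–Rubinfeld [6]) If $f:\mathbb F^n\to\mathbb F$ fails additivity on a proportion $\delta<1/6$ of pairs, then it is within distance $2\delta$ of a linear function.*

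**Lemma 2.3.** *Let a group be Kazhdan with constant $\kappa$.*

1. *Suppose it acts preserving a $\sigma$-finite measure $\mu$. If $\mu(U)<\infty$ and $\mu(sU\triangle U)\le\theta$ for all generators $s$, then some invariant set $U'$ satisfies $\mu(U\triangle U')\le4\theta/\kappa^2$.*
2. *Suppose it acts on two finite sets, and a partial injection between them intertwines each generator except at $\theta$ points. Then this map differs in $O(\theta/\kappa^2)$ points from an isomorphism between invariant subsets.*

*Proof.* For 1, let $U'$ be the set where the projection of $1_U$ onto the invariant functions exceeds $1/2$. For 2, apply 1 to the graph of the map. Then remove all pairs that share a coordinate with another pair. ∎

For disjoint index sets $I$, $Y$ and $\{o\}$ with $|Y|=3$, let
$$K(I,Y,o)=\langle \mathrm{St}_Y,\ e_{iy}(1),\ e_{yo}(1)\ :\ i\in I,\ y\in Y\rangle .$$
This group is normalised by $\mathrm{St}_I$, and its centre contains $e_{io}(1)$ for every $i\in I$. We also allow $o=0$, where $e_{i0}(r)$ denotes the element $r\varepsilon_i$ of $R^n\rtimes\mathrm{St}_n(R)$.

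**Lemma 2.4.** *Let $R$ be finitely generated and $|J|\ge3$. The group generated by $\mathrm{St}_J$ and one additional row or column is Kazhdan with constant $\Omega_R(|J|^{-1/2})$. The groups $K(I,Y,o)$ are Kazhdan.*

*Proof.* Every vector over $R$ is a sum of two vectors that each have an entry $1$. So every element of the row or column is a product of two $\mathrm{St}_J$-conjugates of a generator. If the generators move a vector by at most $\theta$, then by Theorem 2.2(1) all elements of $\mathrm{St}_J$ move it by $O(\theta|J|^{1/2})$. The same bound follows for the whole group, and it bounds the distance to the invariant vectors.

An element of $K(I,Y,o)$ is a product of an element of $\mathrm{St}_Y$ and boundedly many elements of rows and columns. The same argument applies. ∎

## 3 Kazhdan groups and affine blocks

A *block structure* on a finite set is a partition into blocks $B$, each with a simply transitive action of a finite abelian group $A_B$. A permutation is a *translation* if it acts on each block $B$ as an element of $A_B$. A permutation $\gamma$ is *affine* if it maps each block $B$ onto a block by a map of the form $\gamma(a+x)=\gamma_*(a)+\gamma(x)$, where $\gamma_*$ is an isomorphism.

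An affine map that fixes more than half of a block fixes all of it. Hence a relation between affine permutations that holds at most points holds throughout most blocks.

In this section we prove the following.

**Proposition 3.1.** *Let a group be generated by a finitely generated normal Kazhdan subgroup $K$ and a finite set $L$. Let $t_1,\dots,t_p$ lie in the centre of $K$. After a negligible modification, every asymptotic action of the group has a block structure in which the elements of $L$ are affine and the $t_i$ are translations.*

We start with two lemmas.

**Lemma 3.2.** *Let $A$ be abelian, and let $f:A\to\mathrm{Sym}(X)$ satisfy $f(a+b)\approx f(a)f(b)$ uniformly. Let finitely many permutations $\gamma$ be given, each with an automorphism $\phi_\gamma$ of $A$ such that $\gamma f(a)\approx f(\phi_\gamma a)\gamma$ uniformly. After a negligible modification, $X$ has a block structure in which each $\gamma$ is affine and the $f(a)$ are uniformly close to translations.*

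*Proof.* By Theorem 2.2(5) we may assume that $f$ is an action. Its orbits are the blocks. The actions $f$ and $f\circ\phi_\gamma$ factor through a common finite group, and $\gamma$ almost intertwines every element of that group. By Lemma 2.3(2), $\gamma$ is close to a partial map that sends blocks affinely onto blocks. For each isomorphism type of $A_B$, its domain and its range omit equally many blocks of that type. So it extends to an affine permutation. ∎

**Lemma 3.3** (cf. [16]). *In an asymptotic action of a Kazhdan group, most points can be partitioned into* pieces *with total boundary $o(|X|)$, such that every sequence of pieces is an ergodic asymptotic action.*

Here each generator is completed arbitrarily to a permutation of each piece.

*Proof.* We first show that sets with small boundary can be improved.

**Claim 3.4.** *There is $C$ such that for every $\eta>0$ there is $r$ with the following property. If all relations of length at most $r$ hold within distance $r$ of a non-empty set $U$, then some set $U'$ satisfies $|U\triangle U'|\le C|\partial U|+\eta|U|$ and $|\partial U'|\le\eta|U|$.*

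*Proof.* Let $C=4/\kappa^2$, and suppose that there are counterexamples $U_k$ for $r=k$. Give each point mass $1/|U_k|$. In the ultraproduct, the union of the bounded neighbourhoods of $U$ is a $\sigma$-finite measure space on which the group acts. The invariant set given by Lemma 2.3(1) differs from an internal set by a null set. This internal set contradicts the choice of the $U_k$. ∎

Choose $r\to\infty$ so slowly that the set $W_0$ of points with no violated relation of length at most $r$ within distance $r$ contains most points. Claim 3.4 applies to all subsets of $W_0$, with some $\eta=o(1)$.

Put $c=1/(100C)$ and start with $W=W_0$. As long as $W$ has a non-empty subset $U$ with $|\partial U|\le c|U|$, choose a smallest one. Let $U'$ be given by the claim, make $B=U'\cap W$ a piece, and remove $B$ from $W$. Note that $0.98|U|\le|B|\le1.02|U|$.

Every edge leaving a piece or the final set $W$ lies in some $\partial U'$ or meets $X\setminus W_0$. So there are $o(|X|)$ such edges. The final set $W$ is empty or satisfies $|\partial W|>c|W|$, and hence $|W|=o(|X|)$.

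By localisation, we may assume that each piece has boundary $o(|B|)$. By the minimality of $U$, every non-empty $T\subseteq B$ with $|T|\le|B|/2$ has $|\partial T|>c|T|$. This gives ergodicity. ∎

*Proof of Proposition 3.1.* Apply Lemma 3.3 to $K$, and consider a sequence of pieces $B$. Define the defect of a permutation of $B$ as the proportion of points at which it fails to commute with some generator of $K$. We check the hypotheses of Lemma 2.1.

Two solutions agree on an invariant set, so (D) follows from ergodicity. For (S), apply Lemma 2.3(1) to the graph of the permutation in $B\times B$. As in Claim 3.4, we use the ultraproduct of its bounded neighbourhoods, with point masses $1/|B|$. We obtain an invariant set within $O(\theta)$ of the graph. Its row and column multiplicities are invariant functions, and for small $\theta$ they equal $1$ on sets of positive measure. By ergodicity they equal $1$ almost everywhere, so the set is the graph of a solution.

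Lemma 2.1 therefore gives a finite group $\mathrm{Aut}(B)$, whose elements are permutations of $B$ that multiply correctly up to a uniform $o(1)$. Each $t_i$ commutes with $K$, so after localisation it defines an element of $\mathrm{Aut}(B)$. This element is central, because $t_i$ is a word in the generators of $K$.

Let $\gamma\in L$. Conjugation by $\gamma$ is an automorphism of $K$. So, after localisation, $\gamma B$ has boundary $o(|B|)$ and is ergodic for $K$, and the partition into pieces cuts $o(|B|)$ of its edges. Hence most of $\gamma B$ lies in a single piece $B'$. Arguing in the same way for $\gamma^{-1}$ and discarding further pieces, we may assume that $|\gamma B\triangle B'|=o(|B|)$. Conjugation by $\gamma$ then induces an isomorphism $\mathrm{Aut}(B)\to\mathrm{Aut}(B')$.

Let $A$ be the product of the centres of the groups $\mathrm{Aut}(B)$, and let $f(a)$ act piece by piece. The isomorphisms just constructed match most pieces, and we extend them arbitrarily to an automorphism $\phi_\gamma$ of $A$. Lemma 3.2 completes the proof. ∎

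## 4 Rings without finite modules

Throughout this section, $R$ is a finitely presented $\mathbb F$-algebra, and $\omega\in R$ annihilates no non-zero finite $R$-module.

**Theorem 4.1.** *There is an even $n_1\geq 8$ such that the following holds for all $n\ge n_1$. In every asymptotic action of $\mathrm{St}_n(R)$ with $e_{ij}(\omega)\approx\mathrm{id}$ for all $i\neq j$, every generator fixes most points.*

### 4.1 Frames

Let $\mathrm{St}_n(R)$, with $n\ge4$, act on an abelian group $V$. A *frame* is a tuple $v\in V^n$ such that
$$e_{ij}(r)v_k=v_k\quad(k\ne j),\qquad e_{ij}(1)v_j=v_j+v_i .$$
By the commutator relations, it suffices to require the first condition for the generators.

**Lemma 4.2.** *The formula $(rv)_i=e_{ij}(r)v_j-v_j$ does not depend on $j\neq i$, and it makes the set $\mathcal F$ of frames an $R$-module. The map $\mathcal F^n\to V$ given by $(v^1,\dots,v^n)\mapsto\sum_i v^i_i$ is an equivariant embedding.*

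*Proof.* Applying $e_{ij}(r)e_{jk}(1)=e_{ik}(r)e_{jk}(1)e_{ij}(r)$ to $v_k$ shows independence of $j$. Put $w=rv$.

If $b\ne i$, choose $j\notin\{a,b,i\}$. Then $e_{ab}(s)$ commutes with $e_{ij}(r)$ and fixes $v_j$, so it fixes $w_i$. Applying $e_{ai}(s)e_{ij}(r)=e_{aj}(sr)e_{ij}(r)e_{ai}(s)$ to $v_j$ gives $e_{ai}(s)w_i-w_i=((sr)v)_a$. Thus $w$ is a frame and $s(rv)=(sr)v$. Additivity in $r$ follows from the first Steinberg relation, and equivariance is immediate.

Finally, if $\sum_iv_i^i=0$, then applying $e_{ji}(1)-1$ gives $v^i_j=0$ for all $j\ne i$. Hence $v^i=0$. ∎

### 4.2 A linearity test

**Lemma 4.3.** *Let $n$ be sufficiently large, and consider an ergodic asymptotic action of $\mathrm{St}_n(R)$ with $e_{ij}(\omega)\approx\mathrm{id}$. Then the only frame of measurable $\mathbb F$-valued functions on the Loeb space is zero.*

*Proof.* The group acts on functions by $(\gamma b)(x)=b(\gamma^{-1}x)$. Implied constants depend only on $R$, unless they carry the subscript $n$.

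**Claim 4.4.** *Let $I,J\subseteq[n]$ be disjoint sets of size at most $8$. Let $U$ and $U'$ be sets of measure $p$ that are invariant under $\mathrm{St}_{[n]\setminus I}$ and $\mathrm{St}_{[n]\setminus J}$, respectively. Then $\mu(U\cap U')\le p\,(p+O(n^{-1/2}))$.*

*Proof.* Let $f=1_U-p$. Using signed permutations supported outside $J$, move $I$ to $\Omega(n)$ pairwise disjoint sets. Let $\bar f$ be the average of the resulting translates of $f$. Then $\langle f,1_{U'}\rangle=\langle\bar f,1_{U'}\rangle$.

A generator moves at most two of the translates, so it moves $\bar f$ by $O(\sqrt p/n)$. Since $\bar f$ has mean zero, ergodicity and Theorem 2.2(1) give $\|\bar f\|=O(\sqrt{p/n})$. Now apply Cauchy–Schwarz. ∎

Let $H$ be generated by all $e_{jk}(r)$ with $k\ne1$. It contains the stabiliser of $\varepsilon_1$ in $\mathrm{SL}_n(\mathbb F)$. For an $H$-invariant function $b$ and $a\in\mathbb F^n\setminus\{0\}$, we may therefore define $b_a=\gamma b$, where $\gamma\in\mathrm{SL}_n(\mathbb F)$ and $\gamma\varepsilon_1=a$. Put $b_0=0$. Then
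$$e_{jk}(r)\,b_a=b_a\quad\text{whenever } a_k=0. \tag{1}$$
For $a=\varepsilon_i$, this follows by conjugating $H$ with a signed permutation. The general case follows because $\mathrm{SL}_{[n]\setminus\{k\}}(\mathbb F)$ normalises the $k$-th column subgroup.

By (1) and Lemma 4.2, frames correspond exactly to the $H$-invariant functions $b$ for which $a\mapsto b_a$ is linear.

Let $Z(a,a')$ be the set on which $b_{a+a'}\ne b_a+b_{a'}$. For linearly independent $a,a'$, its measure $\theta(b)$ does not depend on $a$ and $a'$.

**Claim 4.5.** *If $b$ is $H$-invariant and $\theta=\theta(b)\le n^{-1/2}$, then there is an $H$-invariant $b''$ within distance $O(\theta)$ of $b$ with $\theta(b'')\le\theta/2$.*

*Proof.* Let $p_j$ be the measure of the intersection of the first $2^j$ of the sets $Z(\varepsilon_1,\varepsilon_2),Z(\varepsilon_3,\varepsilon_4),\dots$. By (1) and Claim 4.4, $p_{j+1}\le p_j(p_j+O(n^{-1/2}))$ for $j\le2$. Hence $p_3=O(\theta n^{-3/2})$.

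Call $x$ *heavy* if it lies in $Z(a,a')$ for more than a thousandth of the independent pairs $(a,a')$. Eight random pairs are jointly independent except with probability $O(3^{-n})$. So Markov's inequality for the eighth moment bounds the measure of the heavy points by
$$\beta=O(p_3+3^{-n}\theta)=O(\theta n^{-3/2}).$$

If $x$ is not heavy, Theorem 2.2(6) gives a unique linear function $\lambda_x$ within distance $1/250$ of $a\mapsto b_a(x)$. Put $\lambda_x=0$ for heavy $x$, and let $b'(x)=\lambda_x(\varepsilon_1)$. The construction is $\mathrm{SL}_n(\mathbb F)$-equivariant, so $a\mapsto b'_a$ is well defined and linear.

Suppose that $x$ is not heavy and $b'(x)\neq b(x)$. Then $x\in Z(\varepsilon_1,a')$ for at least half of the $a'$ independent of $\varepsilon_1$. So $b'$ is within distance $2\theta+\beta$ of $b$.

Let $s=e_{jk}(r)$ be a generator of $H$, and suppose that neither $x$ nor $s^{-1}x$ is heavy. By (1), $\lambda_x$ and $\lambda_{s^{-1}x}$ agree on more than a third of the hyperplane $a_k=0$. They therefore agree on all of it, and in particular at $\varepsilon_1$. Thus $sb'$ is within distance $2\beta$ of $b'$.

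By Lemmas 2.4 and 2.3(1), applied to the level sets of $b'$, there is an $H$-invariant $b''$ within distance $O(n\beta)=O(\theta n^{-1/2})$ of $b'$. Since $b'$ is linear, $\theta(b'')=O(\theta n^{-1/2})\le\theta/2$. ∎

We now apply Lemma 2.1 to functions $b:X\to\mathbb F$. The defect is the proportion of points at which invariance under some generator of $H$, or the identity $b_{\varepsilon_1+\varepsilon_2}=b_{\varepsilon_1}+b_{\varepsilon_2}$, fails. Here we use fixed words for the required elements of $\mathrm{SL}_n(\mathbb F)$. The solutions are the frames, since in the proof of Claim 4.5 we have $b=b'$ when $\theta=0$.

For (S), first make $b$ invariant under $H$, at cost $O_n$ times the defect. Then iterate Claim 4.5 and pass to the limit.

For (D), let $b$ give a non-zero frame, and let $p$ be the common measure of the supports of the $b_a$ with $a\ne0$. The support of $b_{\varepsilon_1+\varepsilon_2}$ contains the symmetric difference of the supports of $b_{\varepsilon_1}$ and $b_{\varepsilon_2}$. So these two supports intersect in measure at least $p/2$. Claim 4.4 gives $p\ge1/4$. Differences of frames are frames, so (D) holds.

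By Lemma 4.2 and the finite presentation of $R$, the sets $\mathcal S_k$ are finite $R$-modules for almost all $k$. They are annihilated by $\omega$, so they are zero. ∎

### 4.3 Passing to characters

*Proof of Theorem 4.1.* Let $n_0$ be even and large enough for Lemma 4.3, and put $n_1=n_0+4$. Choose $I$, $Y$ and $o$ with $|I|=n_0$. Apply Proposition 3.1 to $K(I,Y,o)$, the generators of $\mathrm{St}_I$, and the elements $t_i=e_{io}(1)$. Let $t_i(B)\in A_B$ be the resulting translation of the block $B$.

Let $\Omega$ be the set of pairs $(B,\chi)$, where $\chi$ is a character of $A_B$. Then $|\Omega|=|X|$. The rule $\gamma(B,\chi)=(\gamma B,\chi\circ\gamma_*^{-1})$ defines an asymptotic action of $\mathrm{St}_I$ on $\Omega$ with $e_{ij}(\omega)\approx\mathrm{id}$.

On most blocks $3t_i(B)=0$. There we define $b_i:\Omega\to\mathbb F$ by $\chi(t_i(B))=\zeta^{b_i(B,\chi)}$, where $\zeta$ is a primitive cube root of unity. Elsewhere we put $b_i=0$. The Steinberg relations for the conjugates of the $t_i$ say exactly that $(b_i)_{i\in I}$ satisfies the frame identities at most points.

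Apply Lemma 3.3 to $\Omega$, localise, and apply Lemma 4.3 to the pieces. We find that $b_i\approx0$. If $t_i(B)$ has order $3$, then two thirds of the characters are non-trivial on it. Hence $t_i\approx\mathrm{id}$. The normal closure of $t_i$ is all of $\mathrm{St}_n(R)$, and the theorem follows. ∎

## 5 A stable class of vector spaces

### 5.1 The algebra

**Lemma 5.1.** *Fix $p$, and let $(\rho_{i1},\dots,\rho_{ip})_{i\ge1}$ be a computable sequence of tuples of permutations of $\{0,\dots,\nu_i-1\}$. There are a computable strictly increasing sequence $N_i\ge\max(\nu_i,4)$ and a finitely presented $\mathbb F$-algebra $R$, with an idempotent $\omega$ and elements $v,P',q_1,\dots,q_p$, such that the following hold.*

1. *No non-zero finite $R$-module is annihilated by $\omega$.*
2. *Let $M$ be a finite module on which $\omega$ has rank one, and let $0\ne\xi\in\omega M$. Then $M=R\xi$. Moreover, for some $i$ we can identify $M$ with $\mathbb F^{N_i}\otimes\mathbb F^{N_i}$ so that $\xi=\varepsilon_0\otimes\varepsilon_0$, each $q_j$ acts as $\rho_{ij}\otimes1$, and $v,P'$ generate $1\otimes\mathrm{Mat}_{N_i}(\mathbb F)$. Here $\rho_{ij}$ is extended by fixed points.*
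3. *Every $i$ occurs in 2.*

*Proof.* Consider a deterministic Turing machine started at cell $0$ of a blank one-way tape. At any step it may *flag* some $j\in[p]$. Doing so multiplies a $j$-th permutation, initially the identity, by the transposition of the head position and the next cell.

We choose a machine that runs forever and treats $i=1,2,\dots$ in turn. It uses flags to turn its permutations into $\rho_{i1},\dots,\rho_{ip}$, and then returns to cell $0$. It enters a special state at a time $N_i-1$, where $N_i$ is even and large enough. It is never in this state at other times.

We describe the run by a cellular rule $f$ on a finite alphabet. Up to time $N-1$, the run is the same on a cyclic tape of length $N$.

The intended module has a basis $\varepsilon_{x,y}$, with $x,y\in\mathbb Z/N$ and $N=N_i$. We list the generators of $R$, their intended meanings, and the relations.

*The grid.* The commuting units $h$ and $v$ increment $x$ and $y$. The commuting idempotents $P$ and $P'$ project onto $x=0$ and $y=0$, and $D$ projects onto $x=y$. Put $\omega=PP'$, $P_a=h^aPh^{-a}$ and $P'_a=v^aP'v^{-a}$. The relations are
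$$Pv=vP,\quad P'h=hP',\quad Dhv=hvD,\quad DP=PD=DP'=P'D=\omega. \tag{2}$$

*Halving.* The unit $z$ multiplies by $(-1)^x$. The unit $w$ sends column $2x$ to $x$ and column $2x+1$ to $N/2+x$. Both commute with $v$ and $P'$, and
$$\begin{gathered}zh=-hz,\qquad zP=wP=P,\qquad whP=hwh^{-2}P,\\ (wh^2-hw)(1-P_{-1}-P_{-2})=0.\end{gathered} \tag{3}$$
Units $z'$ and $w'$ satisfy the same relations with $(h,P)$ and $(v,P')$ interchanged.

*The computation.* For each symbol $a$, the element $L_a$ projects onto the cells that carry $a$. The element $L_aP'$ is set equal to $\omega$, to $(1-P)P'$ or to $0$, as the initial configuration prescribes. With $C=1-P'_{-1}$, we require
$$L_avC=v\sum_{f(b,c,d)=a}(hL_bh^{-1})\,L_c\,(h^{-1}L_dh)\,C .$$
If $L_*$ is the sum of the $L_a$ over the symbols in the special state, we also require $L_*PP'_{-1}=PP'_{-1}$.

*The permutations.* Fix $j$, and let $L$ be the sum of the $L_a$ over the symbols that flag $j$. Then $T_j=1-L-hLh^{-1}+hL+Lh^{-1}$ performs the flagged transposition in each row. The element $p_j$ acts in row $y$ as the $j$-th permutation at time $y$, and $q_j$ acts in every row as $p_j$ does in the last row. The relations are
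$$p_jP'=P',\quad p_jvC=vT_jp_jC,\quad q_jv=vq_j,\quad q_jP'_{-1}=p_jP'_{-1}.$$

The intended modules satisfy all these relations, which proves 3.

For 1, suppose that $\omega M=0$. The subspace $PM$ is invariant under $v$, $w'$ and $z'$, and $P'$ vanishes on it. So on $PM$, the operator $v$ is similar both to $v^2$ and to $-v$. Squaring therefore permutes the finite set of eigenvalues of $v$. But this set is closed under negation and does not contain $0$, so it must be empty. Thus $P=0$. The same argument applied to $h$ gives $M=0$. Note that we used only the grid and halving relations.

For 2, relations (2) give $P\xi=P'\xi=D\xi=\xi$. Conjugating (2) by $(hv)^a$ gives $P_aD=P'_aD$, so $P_a\xi=P'_a\xi$. This vector is fixed by both $P$ and $P'$, so it lies in $\mathbb F\xi$. Since $P_a$ is idempotent, it equals $0$ or $\xi$.

It equals $\xi$ exactly when $h^{-a}\xi\in\mathbb F\xi$, and also exactly when $v^{-a}\xi\in\mathbb F\xi$. These $a$ are the multiples of some $N\geq1$. So $h^N\xi$ and $v^N\xi$ equal $\pm\xi$. The vectors $\varepsilon_{x,y}=h^xv^y\xi$, for $0\le x,y<N$, are linearly independent, because the $P_a$ and $P'_a$ act on them as intended.

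Let $M_0$ be their span. It is invariant under $D$ by (2), and under $z$ by (3). The relations for $z$ also force $N$ to be even. Now (3) determines $w$ successively on the even columns, on column $1$, and on the odd columns, always with values in $M_0$. The same holds for $z'$ and $w'$.

Thus $M/M_0$ satisfies the grid and halving relations with $\omega=0$. By the proof of 1, $M=M_0$.

By induction on the row, the $L_a$ and $p_j$ act as intended. The relation for $L_*$ forces $N=N_i$ for some $i$, and then $q_j=\rho_{ij}\otimes1$. Finally, $v$ and $P'$ act on the second factor as a signed cyclic shift and a coordinate projection. These generate the full matrix algebra. ∎

### 5.2 Stability

Let $R$ be as in Lemma 5.1, and include all named elements in its generating set. Let $n=n_1+4$, where $n_1$ is given by Theorem 4.1.

A *type* is an isomorphism class of pairs $(M,\xi)$ as in Lemma 5.1(2). The *sheet* of this type is the set $M^n$. On it, $e_{ij}(r)$ adds $r$ times coordinate $j$ to coordinate $i$, and $t_i$ adds $\xi$ to coordinate $i$. This is an action of $R^n\rtimes\mathrm{St}_n(R)$.

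An isomorphism between sheets fixes the origin and commutes with the translations, which act transitively. So it exists only if the types are equal, and it is then the identity in coordinates. The same holds for the sets $M^J$ with $|J|\geq3$.

Let $\Gamma$ be a finitely presented group on the generators $e_{ij}(r)$ and $t_i=e_{i0}(1)$ that maps onto $R^n\rtimes\mathrm{St}_n(R)$. By Theorem 2.2(2,3) and Lemma 2.4, we can include enough relations to ensure the following.

* The relations of $\mathrm{St}_n(R)$ hold.
* The $t_i$ commute and satisfy the frame identities under conjugation.
* Each $K(I,Y,0)$ is Kazhdan, is normalised by $\mathrm{St}_I$, and has the $t_i$ with $i\in I$ in its centre.

Let $\varphi_{\mathrm{sheet}}$ be the local sentence stating that the generators are permutations, that the defining relations of $\Gamma$ hold, and that for all $x$ and all $i\ne j$,
$$t_ix\ne x,\qquad e_{ij}(\omega)x\in\{x,\,t_ix,\,t_i^2x\}. \tag{4}$$
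Every sheet is a model.

**Theorem 5.2.** *If $\varphi_{\mathrm{sheet}}$ holds at most points of $X$, then after a negligible modification $X$ is a disjoint union of sheets.*

*Proof.* We may assume that the generators are permutations. For $I\subseteq[n]$, let $\Gamma_I$ be generated by $\mathrm{St}_I$ and the $t_i$ with $i\in I$.

**Claim 5.3.** *Let $|I|\ge n_1$ be even. Suppose that $X$ has a block structure in which the generators of $\mathrm{St}_I$ are affine and the $t_i$ with $i\in I$ are translations. Then after a negligible modification, the action of $\Gamma_I$ is a disjoint union of actions on sets $M^I$, where each $(M,\xi)$ is a type.*

*Proof.* The generators of $\mathrm{St}_I$ permute the blocks of each size. By (4), $e_{ij}(\omega)$ maps most points into their own block. Localise over the block sizes, and apply Theorem 4.1 to the set of blocks of each size. It follows that most points lie in blocks that are invariant under $\mathrm{St}_I$.

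Within an invariant block, each defining relation and each condition in (4) holds on a coset of a subgroup, or nowhere. So we may discard $o(|X|)$ points and assume that all those involving only $\Gamma_I$ hold throughout each block $B$.

The translations $t_i$ then form a non-zero frame $\xi$ in $A_B$. Let $M=R\xi$. By Lemma 4.2, $M^I$ is an invariant subgroup of $A_B$. The group $\mathrm{St}_I$ acts on the finite set $B/M^I$, and the $e_{ij}(\omega)$ act trivially there. By Theorem 4.1, applied to a constant sequence, the whole action on $B/M^I$ is trivial.

So each coset of $M^I$ is invariant. The element $-1\in\mathrm{SL}_I(\mathbb F)$ is central in $\mathrm{St}_I$ and has a unique fixed point on each coset. This point is therefore fixed by $\mathrm{St}_I$, and it identifies the coset with $M^I$. By (4), $\omega M\subseteq\mathbb F\xi$. By Lemma 5.1(1), equality holds. ∎

For each $I$ of size $n_1$, choose a set $Y$ of three indices outside $I$. Proposition 3.1 for $K(I,Y,0)$, followed by Claim 5.3, gives an exact action of $R^I\rtimes\mathrm{St}_I(R)$ on a negligible modification of $X$. Let $t_i^I(r)$ be the action of $r\varepsilon_i$.

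Two such sets $I$ and $I'$ share at least three indices. The two exact actions of the Kazhdan group $R^{I\cap I'}\rtimes\mathrm{St}_{I\cap I'}(R)$ are close on the generators. By Lemma 2.3(2), they are conjugate by a partial map that fixes most points. Hence $t^I_i(r)\approx t_i^{I'}(r)$ for $i\in I\cap I'$, *uniformly in* $r\in R$. We write $t_i(r)$ for any one of these permutations.

Any three indices lie in a common $I$. Therefore the map $(r_1,\dots,r_n)\mapsto\prod_it_i(r_i)$ satisfies the hypotheses of Lemma 3.2, with $A=R^n$ and with the generators of $\mathrm{St}_n(R)$ acting linearly on $A$. We obtain a block structure to which Claim 5.3 applies with $I=[n]$. ∎

## 6 Encoding arbitrary graphs

### 6.1 The sentence

Let $G_1,G_2,\dots$ be a computable list of the members of $\mathcal Q$, with repetitions if necessary. Put $m_0=1$ and $m_i=2000\,|V(G_i)|\,m_{i-1}$. Let $V_i=\mathbb Z/m_i$ and $\Sigma_i=\mathrm{Sym}(V_i)$.

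Every permutation is a product of two involutions, where we count the identity as an involution. So for some $p$ independent of $i$, we can compute involutions $\pi_1,\dots,\pi_p\in\Sigma_i$ as follows.

* The first $\Delta+1$ are the colour classes of a proper edge colouring of a graph on $V_i$ that is a disjoint union of copies of $G_i$.
* The next ones generate $\Sigma_i$ with a Kazhdan constant bounded below independently of $i$. They exist by Theorem 2.2(4), and exhaustive search finds them.
* The last five give, as fixed words, three permutations. These are the cycle $c:x\mapsto x+1$, the transposition $\tau=(0\ \ m_i/2)$, and the cycle $a$ that adds $2$ to the even residues and fixes the odd ones.

Apply Lemma 5.1 to the permutations $\pi_j$ in the left regular representation of $\Sigma_i$, with the identity element numbered $0$. Let $\Gamma$ and $n$ be as in Section 5.2. When a type is fixed, we drop the index $i$.

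On a sheet $Z=M^n$, we regard the first four coordinates as an $N\times4N$ matrix. We use three further actions on $Z$.

* Since $q_j^2=1$ on $M$, the matrix $\mathrm{diag}(q_j,q_j)$ is the product
$$e_{12}(q_j)\,e_{21}(-q_j)\,e_{12}(q_j)\,e_{12}(-1)\,e_{21}(1)\,e_{12}(-1).$$
So a fixed word $d_j$ acts as $q_j$ on each of the first four coordinates. The map $\pi_j\mapsto d_j$ is an action of $\Sigma$, by left multiplication on the matrix.
* Let $\Lambda$ be generated by $e_{jk}(1)$, $e_{jk}(v)$ and $e_{jk}(P')$ for $j,k\le4$. It acts by right multiplication through $\mathrm{SL}_{4N}(\mathbb F)$.
* Let $\Theta=\Gamma_{\{5,6,7\}}$. Its orbits are the sets $M^3$, and they determine the type.

These three actions commute. By Theorem 2.2(1) and Lemma 2.4, $\Lambda$ and $\Theta$ act through fixed Kazhdan groups.

Call $z\in Z$ *free* if its stabiliser in $\Sigma$ is trivial, and *generic* if its matrix has rank $N$. The set of free points is invariant under all three actions. Generic points are free, and they have density at least $1-3^{-3N}$. The group $\Lambda$ is transitive on the matrices of rank $N$.

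**Lemma 6.1.** *For every $z\in Z$, at least one of $z$ and $t_1z$ is free.*

*Proof.* Suppose that $g\ne1$ fixes $z$ and $g'\ne1$ fixes $t_1z$. Restrict the first columns of the two matrices to the rows indexed by $\Sigma$. We obtain functions $f,f':\Sigma\to\mathbb F$ that are constant on the cosets $\langle g\rangle x$ and $\langle g'\rangle x$, respectively. Their difference is the indicator function of the identity.

Form the bipartite multigraph whose vertices are these cosets and whose edges are the elements of $\Sigma$. It is edge-transitive and has minimum degree at least $2$. So some cycle passes through the identity. The alternating sums of $f$ and $f'$ along this cycle both vanish, but that of $f'-f$ is $\pm1$. This is a contradiction. ∎

The signature consists of the generators of $\Gamma$, symbols $s_1,\dots,s_p$ and $u$, a set of *active* points, and $E$. We write $c$, $\tau$ and $a$ also for the corresponding words in the $s_j$. The sentence $\varphi$ is the conjunction of the following.

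* **(A)** $\varphi_{\mathrm{sheet}}$ holds, and $u$ and the $s_j$ are permutations.
* **(B)** Each $s_j$ is an involution that commutes with the generators of $\Gamma$. Moreover, $E(x,y)$ holds if and only if $x\ne y$ and $y=s_jx$ for some $j\le\Delta+1$.
* **(C)** For every $x$, the word $\tau$ moves at most one of $x,cx,\dots,c^{999}x$, and the word $a$ moves exactly one of $x$ and $cx$.
* **(D)** The active set is invariant under the $s_j$, the $d_j$, and the generators of $\Lambda$ and $\Theta$. For every $x$, at least one of $x$ and $t_1x$ is active.
* **(E)** The permutation $u$ commutes with the generators of $\Theta$ and fixes every inactive point. For active $x$, it satisfies $u\,s_jd_j\,x=d_j\,u\,x$.

This sentence is local, and its models have bounded degree. It is a $\forall^*\exists^*$-sentence, since existential quantifiers are needed only to say that the permutations are total and surjective.

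A *stack* is a set $V\times Z$ on which $\Gamma$ acts through $Z$ and $s_j$ acts as $\pi_j$ on $V$. Its graph is a disjoint union of copies of $G_i$, and its size is $c_i=m_i3^{nN_i^2}$. Note that $c_i$ is a proper divisor of $c_{i+1}$. Put $\mathcal N=\{c_1,c_2,\dots\}$.

On a union of stacks of one type, $\Sigma\times\Theta$ has two actions $\alpha$ and $\beta$, given by $\pi_j\mapsto d_j$ and $\pi_j\mapsto s_jd_j$. Condition (E) asks for an isomorphism from $\beta$ to $\alpha$ on the active points.

**Lemma 6.2.** *Consider a union of stacks of one type, with an active set that satisfies (D) and consists of free points. Then every isomorphism from a $\beta$-invariant to an $\alpha$-invariant set of active points extends to a permutation $u$ satisfying (E).*

*Proof.* On the active points, every orbit of either action is isomorphic to $\Sigma\times M^3$. So the remaining orbits can be matched arbitrarily. ∎

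We call a disjoint union of models of this form *standard*. By Lemma 6.1, declaring all free points active satisfies (D). Hence every single stack can be made into a standard model.

### 6.2 Repairing approximate models

**Proposition 6.3.** *If $\varphi$ holds at most points of $X$, then a negligible modification turns $X$ into a standard model. If $|X|\in\mathcal N$, the modification can be chosen to preserve the size.*

*Proof.* By Theorem 5.2, we may assume that $X$ is a union of sheets, and that $u$ and the $s_j$ are permutations.

Apply Lemma 2.3(2) to each $s_j$, using the action of $R^n\rtimes\mathrm{St}_n(R)$. We may then assume that $s_j$ permutes the sheets of each type and preserves coordinates. Applying the same lemma to $u$ and $\Theta$, we may assume that $u$ preserves types.

By localisation, it suffices for the first assertion to treat a sequence of structures that each have a single type. Thus $X=W\times Z$, where $\Gamma$ acts on $Z$ and the $s_j$ act on $W$.

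**Claim 6.4.** *All but $o(|X|)$ generic points are active.*

*Proof.* By Lemma 2.3(1), the active set is close to a $\Lambda$-invariant set $U$. Fix $w\in W$ and the coordinates $5,\dots,n$. The generic points of the resulting slice form a single $\Lambda$-orbit. If this orbit is not in $U$, then for at least nine tenths of the points $x$ of the slice, neither $x$ nor $t_1x$ is in $U$. By (D), such slices contain $o(|X|)$ points in total. ∎

**Claim 6.5.** *After adding or removing $o(|W|)$ sheets and changing $o(|W|)$ values of each $s_j$, the map $\pi_j\mapsto s_j$ is an action of $\Sigma$ on $W$.*

*Proof.* All errors in this proof are measured relative to $|W|$. By Claim 6.4 and averaging, there is a generic $z$ such that most points of $W\times\Sigma z$ are active and satisfy (E).

For $g\in\Sigma$, define an injection $f_g:W\to X$ by
$$f_g(w)=\alpha(g)^{-1}u(w,gz).$$
Condition (E) gives
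$$f_{\pi_jg}\,s_j\approx f_g\quad\text{on average over } g. \tag{5}$$

For $h\in\Sigma$, let $F_h(g)$ be the partial injection $f_g(w)\mapsto f_{gh}(w)$ of $X$. By (5), $F_h(\pi_jg)\approx F_h(g)$ on average over $g$, uniformly in $h$.

Let $F_h$ consist of the pairs that belong to $F_h(g)$ for more than half of all $g$. It is a partial injection. Apply Lemma 2.3(1) to the left action of $\Sigma$ on the first coordinate of $\{(g,x,y):(x,y)\in F_h(g)\}$. The Kazhdan constant of $\Sigma$ is bounded below, so $F_h(g)\approx F_h$ on average over $g$, uniformly in $h$.

We have $F_{h'}(gh)\circ F_h(g)=F_{hh'}(g)$. Hence $F_{h'}F_h\approx F_{hh'}$ uniformly. The map $F_1$ is the identity on a set $Y$ of size $(1+o(1))|W|$. Up to a uniform error, every $F_h$ has domain and range $Y$. By Theorem 2.2(5), there is an action $\rho$ of $\Sigma$ on a set of size $(1+o(1))|W|$ with $\rho(h)\approx F_{h^{-1}}$ uniformly.

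Therefore $f_g\approx\rho(g^{-1}g_0)f_{g_0}$ on average over the pairs $(g_0,g)$. Fix $g_0$ and $g$ such that this holds for $g$ and for all $\pi_jg$, and such that (5) holds at $g$. Then
$$\rho(g^{-1}\pi_jg_0)\,f_{g_0}\,s_j\approx\rho(g^{-1}g_0)\,f_{g_0}.$$
So the almost bijection $\iota=\rho(g_0)f_{g_0}$ satisfies $\iota s_j\approx\rho(\pi_j)\iota$. ∎

Discard the $\Sigma$-orbits of $W$ in which (C) fails at more than a thousandth of the points. They contain $o(|W|)$ points in total.

**Claim 6.6.** *Every remaining orbit is isomorphic to $V$.*

*Proof.* Let $H$ be a point stabiliser. The proportion of the orbit fixed by an element equals the proportion of its conjugates that lie in $H$. By (C), the subgroup $H$ contains at least $99.8\%$ of all transpositions, and between $49\%$ and $51\%$ of the conjugates of $a$.

The transpositions in $H$ define an equivalence relation on $V$. Its largest class $Y$ has more than $0.99m$ points. Thus $H$ contains $\mathrm{Sym}(Y)$ and preserves $Y$. We have $Y\ne V$, since $H\ne\Sigma$.

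A conjugate of $a$ is a single cycle of length $m/2$. If it preserves $Y$, its support lies inside $Y$. If $|V\setminus Y|\ge2$, this holds for at most a quarter of the conjugates, which is impossible. So $|V\setminus Y|=1$, and $H$ is the stabiliser of a point of $V$. ∎

Now $X$ is a union of stacks, and $\varphi$ still holds at most points.

**Claim 6.7.** *After a negligible modification, the active set satisfies (D) and consists of free points.*

*Proof.* If $N\to\infty$, then most points are generic. By Claim 6.4, we may declare exactly the free points active.

Otherwise the stacks have bounded size, and (D) holds throughout most stacks. On these stacks the active set has the form $V\times Z'$. By (E), for each of the boundedly many $g\in\Sigma$, the numbers of active fixed points of $\alpha(g)$ and $\beta(g)$ differ by $o(|X|)$.

Every fixed point of $\beta(g)$ is fixed by $\alpha(g)$. On the other hand, a point $z\in Z'$ fixed by $g\neq1$ gives an active point $(v,z)$ that is fixed by $\alpha(g)$ but not by $\beta(g)$: choose $v$ with $gv\neq v$. Hence most stacks satisfy (D) and have only free active points. On the other stacks, declare exactly the free points active. ∎

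The group $\Sigma\times\Theta$ acts through a group whose Kazhdan constant is bounded below. So by Lemma 2.3(2), the restriction of $u$ to the active points is close to a partial isomorphism from $\beta$ to $\alpha$. Extend it by Lemma 6.2, and redefine $E$ according to (B). This gives a standard model.

Finally, return to the structure with all its types, and suppose that its original size was $c_i$. The standard model has size $(1+o(1))c_i<c_{i+1}$. So the sizes of its stacks all divide $c_i$, and they form a chain under divisibility.

If the model is too small, add standard stacks of size $c_1$. If it is too large, list its stacks in decreasing order of size. Some initial segment then has total size exactly $c_i$. Delete the other stacks, and complete $u$ again by Lemma 6.2. Both operations are negligible. ∎

### 6.3 Putting everything together

*Proof of Theorem 1.1.* If $\varphi$ were not stable, there would be $\epsilon>0$ and a sequence of structures whose proportion of violations tends to $0$, none of which can be repaired with $\epsilon|A|$ changes. This contradicts Proposition 6.3.

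Applied to a constant sequence, the proposition shows that every finite model is standard. This gives item 1. Single stacks give item 2.

For item 3, the tester rejects if the size of the input is not in $\mathcal N$. Otherwise it samples one element, explores its $r$-neighbourhood, and rejects if the element is a violation. It always accepts models with size in $\mathcal N$.

Let $\eta(\epsilon)$ be the infimum of its rejection probability over all inputs at distance at least $\epsilon$ from the property. The function $\eta$ is non-decreasing. It is positive by the second assertion of Proposition 6.3. ∎

*Proof of Corollary 1.3.* Let $\varphi$ be stable and local. By stability, $\mathrm{Lim}(\varphi)$ is the closure of the statistics of the graphs of its finite models. These models can be enumerated and are closed under disjoint unions. So $\mathrm{Lim}(\varphi)$ has the stated form.

Conversely, take a recursively enumerable class, and enumerate it as $G_1,G_2,\dots$ in the construction of Section 6.1. That construction does not use connectivity of the $G_i$. The graph of every model is then a disjoint union of members of the class, and every member occurs alone in some model, with multiplicity. Hence $\mathrm{Lim}(\varphi)$ is the closed convex hull of their statistics. ∎

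## 7 Conclusion

We showed that stable local sentences describe exactly the recursively enumerable classes of connected bounded-degree graphs, and that their models can be made proximity-oblivious testable on suitable sizes. Thus every class of components that a first-order sentence can describe, including that of the zig-zag expanders, can also be described by a rule whose violations are detectable by sampling.

This does not give a criterion for the testability of a property without auxiliary relations. It does show that any such criterion must accommodate properties that contain arbitrary computable families of graphs in rigid form.

Two quantitative questions remain. Can the detection probability in Theorem 1.1 be made linear in the distance? And if $\mathcal Q$ is in NP, do polynomially many copies of $G$ suffice in item 2?
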